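\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\epsilon}
\newcommand{\ish}{\int_{\rm sh}}

\title{Ferromagnetism and Color-Isospin Locking in Quark Matter\\
\large --- The pairing pattern of a color magnetic superconductor ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper pairing in spin-polarized two-flavor quark matter is studied in the mean-field model of Tatsumi, Maruyama and Nakano, with no ansatz for the uniform color-antitriplet gap. A new coexistent phase is found. Its pairs have $J^P=1^+$, their spin lies along the polarization, and color is locked to isospin, so that all six quark species pair. A closed-form criterion decides between this phase and the known nodal one, and it selects the new phase near the magnetic threshold for every nonzero quark mass. Where the criterion holds, the locked state is proved to be the absolute minimum over all channels at zero temperature for weak pairing, and below the critical temperature in a finite interval for any coupling if the pairing shell is thin. For light quarks with moderate polarization, the known solution is shown to be a saddle point at every coupling. Weak pairing in the new phase increases the spin polarization.
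\end{abstract}

\section{Introduction}

Cold quark matter is expected to show color superconductivity (CSC), since gluon exchange is attractive in the color $\bar 3$ channel \cite{rev}. The Fock term of the same interaction can align the quark spins \cite{Tatsu}, and the resulting ferromagnetism (FM) has been proposed as a source of the fields of magnetars. One then needs to know how quarks pair inside a ferromagnet.

Tatsumi, Maruyama and Nakano (TMN) studied this question with a zero-range one-gluon-exchange (OGE) interaction \cite{TMN,NMT}. They assumed isoscalar pairs of two colors, with odd parity and $J_z=0$. They found numerically that this condensate coexists with FM and slightly reduces the polarization. Its gap vanishes at the poles of both Fermi surfaces, and we call it the \emph{polar state}. Later studies treated pairing between the two Fermi surfaces \cite{TNN}, and the competition of a tensor spin condensate with the usual two-flavor and color-flavor locked gaps \cite{Tsue}. The tensor condensate has recently been reexamined without pairing \cite{Miller}. To our knowledge, every treatment of the coexistence problem has fixed the gap structure in advance.

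In this paper we keep the TMN model and let the minimization choose the gap. The important point is that two quarks with parallel spins can form an $S$-wave pair, provided that it is symmetric in flavor. This channel is usually the strongest one near the magnetic threshold in the sense made precise below, and its best configuration locks color to isospin. We shall see that the locked state can be compared with all other uniform gaps by exact inequalities. For weak pairing its condensation energy exceeds that of the polar state by an exponentially large factor.

As in Refs.~\cite{TMN,NMT}, the two flavors share a fixed mass $m>0$ and a chemical potential $\mu$. The Dirac sea is omitted. The mean fields are a singlet axial-vector field $U>0$ and a uniform color $\bar3$ gap, which acts within an energy $\delta$ of the Fermi level. All statements refer to this model.

\section{Ferromagnetic quark matter}

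Let $\rho_i$ and $\sigma_i$ be Pauli matrices for chirality and spin, with $\gamma^0=\rho_1$ and $\gamma_5=\rho_3$. The one-quark Hamiltonian is $h=\rho_3\,\bm\sigma\cdot\bm p+m\rho_1+U\sigma_3$. The matrix $Y={\rm diag}(1,\sigma_3)$ in chirality space brings it to the form
\begin{equation}
YhY=\sigma_1p_x+\sigma_2p_y+\sigma_3\,(\rho_3p_z+m\rho_1+U).
\end{equation}
Let $\chi_s$, $s=\pm$, be real unit eigenvectors of $\rho_3p_z+m\rho_1$, with eigenvalues $y=s\sqrt{p_z^2+m^2}$. They satisfy $\chi_s^T\rho_3\chi_s=p_z/y$ and $\chi_s^T\rho_1\chi_s=m/y$. The positive energies and their spinors are
\begin{equation}
\eps_s=\sqrt{p_\perp^2+(U+y)^2},\qquad u_s=Y(\chi_s\otimes w_s),\qquad
w_s=\begin{pmatrix}e^{-i\varphi/2}\cos\frac\vartheta2\\ e^{i\varphi/2}\sin\frac\vartheta2\end{pmatrix}.
\label{spinor}
\end{equation}
Here $\varphi$ is the azimuth of $\bm p$, $\sin\vartheta=p_\perp/\eps_s$ and $c\equiv\cos\vartheta=(U+y)/\eps_s$. The majority quarks have $s=-$.

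Integrals over the two surfaces of energy $\eps>U$ reduce to one dimension. Put
\[
a=\eps-U,\qquad b=\eps+U,\qquad k(y)={\rm sgn}(y)\sqrt{\max(y^2-m^2,0)},
\]
and $k_+=k(a)$, $k_-=k(b)$, $\eta_\pm={\rm arsinh}(k_\pm/m)$. For a function $g$ of $y$, integration over $\bm p_\perp$ gives
\begin{equation}
\langle g\rangle_\eps\equiv\sum_s\int\frac{d^3p}{(2\pi)^3}\,\delta(\eps_s-\eps)\,g
=\frac{\eps}{2\pi^2}\int_{-b}^{a}g\,dk(y).
\label{surf}
\end{equation}
The density of states per species is $N=\langle1\rangle_\eps$.

With the contact coupling $\tilde g^2$ of Ref.~\cite{TMN} and $G_A=\tilde g^2/9$, the potential of unpaired matter at $T=0$ is
\begin{equation}
\Omega_N(U)=\frac{U^2}{2G_A}-\frac1{2\pi^2}\int_{-b}^{a}(\mu-|U+y|)^2(\mu+2|U+y|)\,dk(y),
\end{equation}
where $\eps=\mu$. The condition $\Omega_N'=0$ is the TMN equation for $U$ without pairing. For $U<m$, two differentiations give
\begin{equation}
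\Omega_N''=\frac1{G_A}+\frac3{\pi^2}\left[U(k_--k_+)-m^2(\eta_++\eta_-)\right].
\label{curv}
\end{equation}
This increases strictly for $0<U<\min(m,\mu-m)$, since $k_--k_+$ increases and ${\rm arcosh}$ is concave. Hence a local minimum $U_0>0$ with $\Omega_N''(U_0)>0$ grows continuously from zero as $G_A$ passes the threshold
\begin{equation}
6G_Am^2\,{\rm arcosh}(\mu/m)=\pi^2 .
\label{stoner}
\end{equation}

\section{Color magnetic superconductivity in all channels}

We first hold $U$ fixed, and determine it in \S\ref{sec:sc}. Pairing acts on the states with $|\xi_s|<\delta$, where $\xi_s=\eps_s-\mu$. We assume that the shell $[\mu-\delta,\mu+\delta]$ lies above $\max(U,m-U)$ and does not contain the band edge $m+U$. Both partial and complete polarization are allowed. We write
\[
\ish g=\int_{-\delta}^{\delta}d\xi\,\langle g\rangle_{\mu+\xi},\qquad \|D\|^2=\tr D^\dagger D .
\]

In the $\bar3$ channel the contact OGE kernel between two quarks is
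\begin{equation}
-\tfrac23\tilde g^2\,(1-\rho_3\rho_3'\,\bm\sigma\cdot\bm\sigma').
\end{equation}
For equal chiralities the bracket is $4$ on the spin singlet and $0$ on the triplet. For opposite chiralities it is $-2$ on the singlet and $2$ on the triplet. There are thus eight attractive Dirac wave functions $\Gamma_i$. They are listed in Table~\ref{tab}, normalized so that $\tr\Gamma_i^\dagger\Gamma_i$ is twice the eigenvalue. The Pauli principle fixes their isospin $I$.

The pairing energy is $-\frac G2\sum_i\|K_i\|^2$, with $G=\tilde g^2/3=3G_A$. Here $K_i$ is the $\bar 3$ part of the local pair amplitude contracted with $\Gamma_i^*$. We use
\[
-\tfrac G2\|K_i\|^2=\min_{D_i}\left[\|D_i\|^2/2G-{\rm Re}\tr D_i^\dagger K_i\right].
\]
Each $D_i$ is a $6\times6$ color-flavor matrix, antisymmetric in color and of isospin $I$, and otherwise arbitrary. Taking $\gamma^0u_s(\bm p)$ as the spinor at $-\bm p$, we obtain the Nambu--Gorkov matrix
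\begin{equation}
H=\begin{pmatrix}\hat\xi&\hat\Delta\\ \hat\Delta^\dagger&-\hat\xi\end{pmatrix},\qquad
\hat\xi_{ss'}=\xi_s\delta_{ss'},\qquad
\hat\Delta_{ss'}=\sum_i(u_s^\dagger\Gamma_i\gamma^0u_{s'}^*)\,D_i ,
\end{equation}
restricted to the bands that lie in the shell at $\bm p$. Minimizing the mean-field free energy is then the same as minimizing
\begin{equation}
\Omega_\Delta=\sum_i\frac{\|D_i\|^2}{2G}-\frac T2\sum_n\int\frac{d^3p}{(2\pi)^3}
\ln\left|\frac{\det(i\omega_n-H)}{\det(i\omega_n-H)_{D=0}}\right|
\label{full}
\end{equation}
over the $D_i$, where $\omega_n=(2n+1)\pi T$. At $T=0$ the sum becomes an integral.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccccc}
\hline
$i$&$J^P$&$J_z$&$I$&$\Gamma_i$&$Y\Gamma_iY$&$\phi_i$\\ \hline
$S$&$0^+$&0&0&$\sqrt2\,\zeta$&$\sqrt2\,\rho_3\zeta$&$0$\\
$R$&$0^-$&0&0&$\sqrt2\,\rho_3\zeta$&$\sqrt2\,\zeta$&$\sqrt2\,(m/y)\sin\vartheta$\\
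$F$&$1^-$&0&0&$i\rho_2\sigma_1$&$-\rho_1\zeta$&$\sin\vartheta$\\
$V_\pm$&$1^-$&$\pm1$&0&$i\rho_2\pi_\pm$&$\pm i\rho_2\pi_\pm$&$(p_z/y)(1\pm c)e^{\pm i\varphi}/\sqrt2$\\
$A_0$&$1^+$&0&1&$\rho_1\sigma_1$&$-i\rho_2\zeta$&$(p_z/y)\sin\vartheta$\\
$A_\pm$&$1^+$&$\pm1$&1&$\rho_1\pi_\pm$&$\pm\rho_1\pi_\pm$&$(1\pm c)e^{\pm i\varphi}/\sqrt2$\\ \hline
\end{tabular}
\caption{The attractive channels and their form factors $\phi_i=u_s^\dagger\Gamma_i\gamma^0u_s^*$, up to constant signs absorbed in $D_i$. Here $\zeta=i\sigma_2$ and $\pi_\pm=(1\pm\sigma_3)/\sqrt2$.}
\label{tab}
\end{table}

The matrix elements follow from Eq.~\eqref{spinor}. If $Y\Gamma Y=\Gamma_\rho\otimes\Gamma_\sigma$, then
\begin{equation}
u_s^\dagger\Gamma\gamma^0u_{s'}^*=(\chi_s^T\Gamma_\rho\,\rho_1\chi_{s'})\,(w_s^\dagger\Gamma_\sigma\sigma_3w_{s'}^*).
\end{equation}
For $s=s'$ this gives the last column of the table.\footnote{The two repulsive $\bar3$ channels have $\Gamma_\sigma=\sigma_1$, so their form factors vanish. Their energy is nonnegative, and it is zero for every state without interband pairs. Including them would therefore not affect the minimality of the locked state below.} For $A_\pm$ the first factor is $\delta_{ss'}$, so these channels have \emph{no interband elements}. The channels $F$ and $R$ together give the TMN gap function. As a check, summing $G\phi_i\phi_i'$ over $F$, $R$ and $A_0$ reproduces the kernel in Eqs.~(41) and (42) of Ref.~\cite{NMT}.

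If interband elements are dropped, as in Refs.~\cite{TMN,NMT}, Eq.~\eqref{full} becomes
\begin{equation}
\Omega^0=\sum_i\frac{\|D_i\|^2}{2G}-\frac12\ish\tr f(\Delta^\dagger\Delta),\qquad
f(x)=T\sum_n\ln\Big(1+\frac{x}{\omega_n^2+\xi^2}\Big),
\label{intra}
\end{equation}
with $\Delta=\sum_i\phi_iD_i$. The function $f$ is increasing and strictly concave. Its derivative is $f'(x)=\tanh(E/2T)/2E$ with $E=\sqrt{\xi^2+x}$, and $f=E-|\xi|$ at $T=0$.

We keep the interband elements and control them by
\begin{equation}
\Omega^0-\frac{C_B}2\sum_{i\ne A_-}\|D_i\|^2\ \le\ \Omega_\Delta\ \le\ \Omega^0,
\label{sandwich}
\end{equation}
where
\[
C_B=8\int_{|\xi_\pm|<\delta}\frac{d^3p}{(2\pi)^3}\;T\sum_n\left[(\omega_n^2+\xi_+^2)(\omega_n^2+\xi_-^2)\right]^{-1/2}.
\]
To see this, order $H$ by bands, with diagonal blocks $H_\pm$ and off-diagonal block $B$. The Matsubara sum in Eq.~\eqref{full} is the trace of a convex function of $H$, proportional to $\ln\cosh(H/2T)$ up to a constant. It is convex and even in $B$, and so is smallest at $B=0$. This is the upper bound.

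For the lower bound, put ${\cal G}_\pm=(i\omega_n-H_\pm)^{-1}$, whose operator norm is at most $(\omega_n^2+\xi_\pm^2)^{-1/2}$. The block $B$ multiplies the determinant by a factor of modulus
\[
|\det(1-{\cal G}_+B{\cal G}_-B^\dagger)|\le\exp\frac{\|B\|^2}{\sqrt{(\omega_n^2+\xi_+^2)(\omega_n^2+\xi_-^2)}} .
\]
Orthogonality of the $\Gamma_i$ gives $\|B\|^2\le8\sum_{i\neq A_-}\|D_i\|^2$, and Eq.~\eqref{sandwich} follows.

When both bands are in the shell,
\[
\xi_+-\xi_-=\frac{4U|y|}{\eps_++\eps_-}>\frac{2mU}{\mu+\delta}.
\]
The integrand of $C_B$ therefore has only logarithmic singularities at $T=0$, and $C_B$ is finite. It vanishes for complete polarization, and also for a \emph{thin shell}, by which we mean $\delta(\mu+\delta)\le mU$.

\subsection{Pairing strengths}

Define $\Lambda_i(\eps)=\langle|\phi_i|^2\rangle_\eps$. Any two nonzero form factors other than $\phi_F$ and $\phi_R$ differ in their dependence on $\varphi$ or in their parity under $p_z\to-p_z$. We therefore join $F$ and $R$ into one \emph{sector} $P$, and regard every other channel as a sector by itself. Let $\Lambda_X=\langle\phi_F\phi_R\rangle_\eps$. The larger eigenvalue in the sector $P$ is
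\begin{equation}
\Lambda_P=\tfrac12(\Lambda_F+\Lambda_R)+\sqrt{\tfrac14(\Lambda_F-\Lambda_R)^2+\Lambda_X^2}.
\end{equation}
From now on $A$ stands for $A_-$.

In this subsection we set $\eps=1$ and omit the factor $1/2\pi^2$. The moments $I_n=\int_{-b}^ay^n\,dk$ are
\begin{align}
I_0&=k_++k_-=N,& I_{-1}&=\eta_+-\eta_-,\nonumber\\
I_1&=\tfrac12(ak_+-bk_-+m^2I_{-1}),& I_{-2}&=\tfrac1m\left(\arctan\tfrac{k_+}m+\arctan\tfrac{k_-}m\right),\\
I_2&=\tfrac13(k_+^3+k_-^3)+m^2I_0 .\nonumber
\end{align}
Since $1-c=a-y$ and $1+c=b+y$, we find
\begin{align}
\Lambda_A&=\tfrac12(a^2I_0-2aI_1+I_2),&\Lambda_F&=abI_0-2UI_1-I_2,\nonumber\\
\Lambda_X&=\sqrt2\,m\,(abI_{-1}-2UI_0-I_1),&\Lambda_R&=2m^2(abI_{-2}-2UI_{-1}-I_0).
\label{closed}
\end{align}

No other sector can be the strongest. Indeed $|p_z/y|<1$ gives $\Lambda_{V_\pm}<\Lambda_{A_\pm}$ and $\Lambda_{A_0}<\Lambda_F$, while $k_-/b>k_+/a$ gives
\[
\Lambda_A-\Lambda_{A_+}=-2(UI_0+I_1)=ak_--bk_++m^2(\eta_--\eta_+)>0 .
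\]
Thus $A$ is stronger than all other sectors precisely when
\begin{equation}
\Lambda_A>\Lambda_P .
\label{crit}
\end{equation}

Consider first $U\to0$. Then $\Lambda_X\to0$ and $\Lambda_A-\Lambda_F\to m^2N$. With $x=\sqrt{1-m^2}/m$,
\[
\Lambda_A-\Lambda_R\to\frac{2N}x\,g(x),\qquad g(x)=\frac{x(9+2x^2)}{6(1+x^2)}-\arctan x .
\]
We have $g(0)=0$ and $g'=(2x^4-9x^2+3)/[6(1+x^2)^2]$. The only local minimum with $x>0$ is at $x^2=(9+\sqrt{57})/4$, where $g\simeq0.026>0$. Hence \emph{Eq.~\eqref{crit} holds at small $U$ for every $0<m<\eps$}. It can fail at larger $U$: for $m=0.4$ and $U=0.2$, Eq.~\eqref{closed} gives $\Lambda_A\simeq1.38$ and $\Lambda_P\simeq1.55$.

For light quarks we can give an explicit region. Let $m\le0.1$ and $U\le0.16$. Then $k_+\ge0.99a$, $k_-\ge0.99b$ and $1.98\le N\le2$. We bound the three entries of the $P$ matrix.

First, $\Lambda_R\le2m^2I_{-2}\le2\pi m$, so that $\frac23N-\Lambda_R>0.69$.

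Second, $\Lambda_X<0$, because at equal $p_z$ the majority surface has the larger $\sin\vartheta$. Also $\partial_U\Lambda_X=-2\sqrt2\,m(I_0+UI_{-1})\ge-4\sqrt2\,m$. Therefore $\Lambda_X^2\le32m^2U^2<0.82\,m^2$.

Third, put $n(y)=y-k(y)$. This function is odd, and for $y>m$ it equals the decreasing function $m^2/(y+k(y))$. Using $\int_{-b}^a(c^2-\frac13)\,dy=0$ and integrating by parts,
\begin{align*}
\tfrac23N-\Lambda_F&=\int_{-b}^a(c^2-\tfrac13)\,dk\\
&=\tfrac23(a^3-k_+^3+b^3-k_-^3)-\tfrac23[n(a)+n(b)]-2U\int_a^bn\,dy\\
&\ge m^2\Big[N-\frac1{1.99}\Big(\frac4{3ab}+\frac{4U^2}a\Big)\Big]>1.23\,m^2 .
\end{align*}
We used $a^3-k_+^3\ge\frac32m^2k_+$ and its analogue for $b$.

Since $1.23\times0.69>0.82$, both eigenvalues of the $P$ matrix lie below $\frac23N$. Table~\ref{tab} also gives the sum rule
\begin{equation}
|\phi_{A_-}|^2+|\phi_{A_+}|^2+|\phi_F|^2=2,
\label{sumrule}
\end{equation}
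which implies $2\Lambda_A>2N-\Lambda_F$. Restoring units, we have shown that
\begin{equation}
\Lambda_P<\tfrac23N<\Lambda_A\qquad\text{for}\quad 0<m\le0.1\,\eps,\quad 0<U\le0.16\,\eps .
\label{box}
\end{equation}
For the values $\mu=450$ MeV and $\delta=0.1\mu$ used in Ref.~\cite{NMT}, this holds throughout the shell if $m\le40$ MeV and $U\le64$ MeV.

\subsection{Color-isospin locking}\label{sec:lock}

We next minimize within the sector $A$, where $\Omega_\Delta=\Omega^0\equiv\Omega_A$. The general gap matrix is
\begin{equation}
(D_A)_{\alpha\beta}=\varepsilon_{\alpha\beta\gamma}X_\gamma,\qquad X_\gamma=Z_{\gamma\nu}\tau_\nu\tau_2 .
\end{equation}
Here $\alpha,\beta,\gamma$ are colors, $\tau_\nu$ are the isospin matrices, and $Z$ is any complex $3\times3$ matrix. Since $D_A$ is antisymmetric, $D_A^\dagger D_A$ has three eigenvalues $x_1\ge x_2\ge x_3$, each occurring twice.

The \emph{locked state} is $Z=d\,{\bf 1}$. For it $D_A=id\,(\bm J\cdot\bm\tau)\tau_2$, where $(J_\gamma)_{\alpha\beta}=-i\varepsilon_{\gamma\alpha\beta}$ are spin-one matrices in color space. The operator $\bm J\cdot\bm\tau$ has the eigenvalue $-2$ twice and the eigenvalue $1$ four times, so $(x_1,x_2,x_3)=(4,1,1)\,d^2$. This is the algebra of color-spin locking \cite{CSL}, with isospin in place of spin.

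To compare it with a general $Z$ of the same norm, scale to $x_1+x_2+x_3=6$. Put $e_2=x_1x_2+x_2x_3+x_3x_1$, $e_3=x_1x_2x_3$, $M=\sum_\gamma X_\gamma X_\gamma^\dagger$ and $M'=\sum_\gamma X_\gamma^\dagger X_\gamma$. From
\[
(D_AD_A^\dagger)_{\alpha\beta}=\delta_{\alpha\beta}M-X_\beta X_\alpha^\dagger
\]
we get $\tr M=\tr M'=6$ and
\begin{equation}
2(x_1^2+x_2^2+x_3^2)=\tr M^2+\tr M'^2\ge36,
\label{purity}
\end{equation}
because $M$ and $M'$ are Hermitian $2\times2$ matrices. Thus $e_2\le9$.

We also have $e_3\le4$. Otherwise, for $0\le t\le4$,
\[
\prod_l(t-x_l)=t^3-6t^2+e_2t-e_3<(t-1)^2(t-4)\le0 .
\]
All three $x_l$ would then exceed $4$, although their sum is $6$. Since $\prod_l(1+tx_l)=1+6t+e_2t^2+e_3t^3$, we obtain, for $\|D_A\|^2=12d^2$ and every $t>0$,
\begin{equation}
\det(1+tD_A^\dagger D_A)\le(1+4td^2)^2(1+td^2)^4 .
\label{det}
\end{equation}

Equality requires $e_2=9$ and $e_3=4$. The first condition forces $M\propto1$, which means that $Z^\dagger Z$ is real. Color, isospin and phase rotations then bring $Z$ to ${\rm diag}(z_1,z_2,z_3)$ with $z_\gamma\ge0$ and $\sum z_\gamma^2=3$. The rescaling $(D_A)_{\alpha\beta}\to l_\alpha l_\beta(D_A)_{\alpha\beta}$ of the locked matrix shows that $e_3=|\det D_A|=4(z_1z_2z_3)^2$. This equals $4$ only for $z_1=z_2=z_3=1$.

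Now insert Eq.~\eqref{det}, with $t=|\phi_A|^2/(\omega_n^2+\xi^2)$, into Eq.~\eqref{intra}:
\begin{equation}
\Omega_A\ge\frac{6d^2}G-\ish\left[f(4d^2|\phi_A|^2)+2f(d^2|\phi_A|^2)\right].
\label{omA}
\end{equation}
The right side is strictly convex in $d^2$. Therefore, \emph{at any coupling and temperature, the minimum in the sector $A$ is the locked state, uniquely up to symmetries}. When nonzero, its amplitude is the unique solution of
\begin{equation}
\frac1G=\ish\frac{(1-c)^2}2\left[\frac23\,\frac{\tanh(E_2/2T)}{2E_2}+\frac13\,\frac{\tanh(E_1/2T)}{2E_1}\right],
\label{gap}
\end{equation}
with the quasiparticle energies
\begin{equation}
E_l=\sqrt{\xi^2+\tfrac12\,l^2d^2(1-c)^2},\qquad l=1\ \text{(four species)},\quad l=2\ \text{(two species)}.
\label{spec}
\end{equation}
At $T=0$ a solution exists for every $G>0$, since the integral diverges as $d\to0$.

On the majority surface $1-c\ge(\mu-U+m)/\mu>0$. This surface is therefore fully gapped, and the gap is largest at the poles, where that of the polar state vanishes. The minority surface, if present, has quadratic point nodes at its poles. No color is left unpaired.

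\subsection{Instability of the polar state}\label{sec:saddle}

We now test the TMN solution at arbitrary $G$ and $T$, in the functional $\Omega^0$ for which it was obtained. Assume that $\Lambda_P<\frac23N$ throughout the shell, as in the region \eqref{box}. The polar state is
\[
\Delta_{\alpha\beta}=\varepsilon_{\alpha\beta3}\,\tau_2\,(F\phi_F+R\phi_R).
\]
With $x=|F\phi_F+R\phi_R|^2$ and $r^2=|F|^2+|R|^2>0$, its potential is $2r^2/G-2\ish f(x)$. Stationarity under rescaling gives $r^2/G=\ish xf'(x)$.

On each energy surface $x$ and $f'(x)$ are oppositely ordered. Chebyshev's integral inequality then gives
\[
\langle xf'(x)\rangle\le\langle x\rangle\langle f'(x)\rangle/N<\tfrac23r^2\langle f'(x)\rangle ,
\]
and hence
\begin{equation}
\frac3G<2\ish f'(x).
\label{cheb}
\end{equation}

Add to the gap a term $t\,\varepsilon_{\alpha\beta1}\phi_i$, with flavor matrix $\tau_1$ for $i=A_\pm$ and $\tau_2$ for $i=F$. Only $u$--$d$ pairs occur. Each of the two flavor blocks has the form $\varepsilon_{\alpha\beta\gamma}v_\gamma$, with singular values $|v|,|v|,0$ and $|v|^2=x+t^2|\phi_i|^2$. The potential therefore changes by
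\[
2t^2\Big[\frac1G-\ish|\phi_i|^2f'(x)\Big]+o(t^2).
\]
By Eqs.~\eqref{sumrule} and \eqref{cheb}, the three brackets have a negative sum, so at least one is negative. Thus \emph{in the region \eqref{box} the polar state is a saddle point at every coupling}.

A lower state can also be written down. Put $A_-$, $A_+$ and $F$ along the three color directions, with the flavor matrices just used and amplitude $r/\sqrt3$ each. By Eq.~\eqref{sumrule}, four species acquire the \emph{isotropic} squared gap $\frac23r^2$, although the Fermi surfaces are deformed. The quadratic term in $\Omega^0$ is unchanged, while Jensen's inequality gives $\langle f(x)\rangle<Nf(\frac23r^2)$.

\subsection{Minimum over all channels}\label{sec:global}

We return to the full potential \eqref{full}. Let $\Delta_j$ be the part of $\Delta$ in sector $j$, and $\|D_j\|^2$ its total squared amplitude. The average of $\Delta^\dagger\Delta$ over $\varphi$ and over $p_z\to-p_z$ is $\sum_j\Delta_j^\dagger\Delta_j$. Since $\ln\det$ is concave, Eq.~\eqref{sandwich} gives
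\begin{equation}
\Omega_\Delta\ge\frac{\|D_A\|^2}{2G}+\frac12\Big(\frac1G-C_B\Big)\sum_{j\ne A}\|D_j\|^2
-\frac12\ish\tr f\Big(\sum_j\Delta_j^\dagger\Delta_j\Big).
\label{avg}
\end{equation}

We use this in two ways. For positive semidefinite matrices, $\det(1+Q+Q')\le\det(1+Q)\det(1+Q')$. Hence
\begin{equation}
\Omega_\Delta\ge\Omega_A(D_A)+\sum_{j\ne A}\Omega_j(D_j),
\label{split}
\end{equation}
where $\Omega_j$ is the right side of Eq.~\eqref{avg} with only sector $j$ present. Alternatively, we bound the concave function $\tr f$ by its tangent at $\Delta_A^\dagger\Delta_A\ge x_3|\phi_A|^2$. This gives
\begin{equation}
\Omega_\Delta\ge\Omega_A(D_A)+\frac12\sum_{j\ne A}\Big[\Big(\frac1G-C_B\Big)\|D_j\|^2-\ish f'(x_3|\phi_A|^2)\,\|\Delta_j\|^2\Big].
\label{tangent}
\end{equation}

\paragraph{(i) Any coupling, below the critical temperature.}
Suppose that $C_B=0$ and that Eq.~\eqref{crit} holds throughout the shell. For $j\neq S$ define $T_j$ by
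\begin{equation}
1=G\int_{-\delta}^\delta d\xi\,\Lambda_j(\mu+\xi)\frac{\tanh(\xi/2T_j)}{2\xi},
\end{equation}
and put $T_S=0$. Then $T_*\equiv\max_{j\ne A}T_j<T_A$. For $T>T_*$ and $j\neq A$, the bound $f(x)\le xf'(0)$ shows that $\Omega_j>0$ unless $D_j=0$. By Eq.~\eqref{split} and \S\ref{sec:lock}, \emph{$T_A$ is the critical temperature, and the locked state is the absolute minimum for $T_*<T<T_A$}.

\paragraph{(ii) Zero temperature, weak pairing.}
Let $T=0$ and $G\to0$ at fixed $m,\mu,U,\delta$, with no condition on $C_B$. Put $\lambda_j=G\Lambda_j$, where $\Lambda_j$ is now evaluated at $\eps=\mu$. The constants below are independent of $G$ and locally uniform in $U$.

We need two estimates. Parametrize each energy surface by $\varphi$ and $p_z/k_s\in[-1,1]$. The measure and the products of form factors within a sector are then smooth in $\xi$, because the shell contains no band edge.

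For the first estimate let $r^2=\sum_i\|D_i\|^2$ and $\Lambda=\langle\|\Delta\|^2\rangle_\mu/r^2$. Using $f(x)\le\sqrt x$ for $|\xi|<r$ and $f(x)\le x/2|\xi|$ elsewhere, we find
\begin{equation}
\Omega_\Delta\ge\frac{r^2}2\Big[\frac1G-C_0-\Lambda\ln_+\frac\delta r\Big]
\ge-\frac{\Lambda\delta^2}4\exp\Big[-\frac2\Lambda\Big(\frac1G-C_0\Big)\Big],
\label{rough}
\end{equation}
where $C_0$ is a constant and $\ln_+=\max(\ln,0)$. The same bound holds for each $\Omega_j$, with $\Lambda\le\Lambda_j$. In particular $\Omega_j\ge-O(e^{-2/\lambda_j})$ and $\Omega_S\geq0$.

The second estimate is the BCS expansion
\begin{equation}
\ish f(x|\phi_A|^2)=\Lambda_Ax\Big[\ln\frac{2\bar\delta}{\sqrt x}+\frac12\Big]+o(x),
\label{bcs}
\end{equation}
where
\[
\Lambda_A\ln\frac{\bar\delta}\delta=-\big\langle|\phi_A|^2\ln|\phi_A|\big\rangle_\mu
+\int_{-\delta}^\delta d\xi\,\frac{\Lambda_A(\mu+\xi)-\Lambda_A(\mu)}{2|\xi|}.
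\]
To obtain it, freeze the measure and $\phi_A$ at $\xi=0$ and integrate. The remaining integrand, divided by $x$, is bounded because $f'\le1/2|\xi|$. Dominated convergence gives the last term.

With $\Delta_0=2\bar\delta e^{-1/\lambda_A}$ and $\hat x_l=x_l/\Delta_0^2$, Eq.~\eqref{bcs} yields
\begin{equation}
\frac{\Omega_A}{\Lambda_A\Delta_0^2}\ \longrightarrow\ \frac12\sum_{l=1}^3\hat x_l(\ln\hat x_l-1),
\label{limit}
\end{equation}
uniformly on bounded sets. By Eq.~\eqref{rough}, the $\hat x_l$ are bounded wherever $\Omega_A<0$. Minimizing along $(4,1,1)$ gives the amplitude and the condensation energy of the locked state:
\begin{equation}
d\simeq2^{-2/3}\Delta_0,\qquad W\equiv-\min\Omega_A\simeq3\Lambda_Ad^2\simeq1.19\,\Lambda_A\Delta_0^2 .
\label{W}
\end{equation}

Suppose now that $\Lambda_A>\Lambda_P$, and take any absolute minimum of $\Omega_\Delta$. It has $\Omega_\Delta\le-W$, while every other $\Omega_j$ is at least $-o(W)$. Equation \eqref{split} then gives $\Omega_A(D_A)\le-W+o(W)$. On the face $\hat x_3=0$ the right side of Eq.~\eqref{limit} is at least $-1$, which is above $-1.19$. Hence $x_3\ge C_1\Delta_0^2$ for some $C_1>0$.

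This gap cuts off the Cooper logarithm of all other sectors in Eq.~\eqref{tangent}. For $|\xi|>\Delta_0$ use $f'\le1/2|\xi|$. For $|\xi|<\Delta_0$ use $f'(x)\le\frac12|\xi|^{-1/2}x^{-1/4}$. The average $\langle|\phi_A|^{-1/2}\rangle$ is finite, since $|\phi_A|$ vanishes at most linearly in $p_z$. Thus
\[
\ish f'(x_3|\phi_A|^2)\|\Delta_j\|^2\le\Big[\frac{\Lambda_j}{G\Lambda_A}+O(1)\Big]\|D_j\|^2 .
\]
The $j$-th bracket in Eq.~\eqref{tangent} is at least $[(1-\Lambda_j/\Lambda_A)/G-O(1)]\,\|D_j\|^2$. For small $G$ this is positive unless $D_j=0$.

We conclude that \emph{if $\Lambda_A>\Lambda_P$, the locked state is the absolute minimum for all sufficiently small $G$, uniquely up to symmetries and with every other amplitude exactly zero}. Its condensation energy exceeds that of the polar state by a factor of at least ${\rm const}\times\exp(2/\lambda_P-2/\lambda_A)$.

Suppose instead that $\Lambda_P>\Lambda_A$. Apply the expansion \eqref{bcs} to the leading eigenvector of the sector $P$. With the upper bound in Eq.~\eqref{sandwich}, it gives $\min\Omega_\Delta\le-{\rm const}\times e^{-2/\lambda_P}$. Comparison with Eq.~\eqref{rough} forces $\Lambda\ge\Lambda_P-O(G)$. This eigenvalue is simple because $\Lambda_X\ne0$, so all but a fraction $O(G)$ of $r^2$ lies along its eigenvector. An isoscalar amplitude is a single color vector, which can be rotated into the third direction. Thus \emph{if $\Lambda_P>\Lambda_A$, the minimum tends to the polar state}. The criterion \eqref{crit} is therefore sharp, and no third uniform phase occurs at weak pairing away from $\Lambda_A=\Lambda_P$.

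\paragraph{(iii) Zero temperature, heavy quarks, any coupling.}
Let only the majority band meet the shell, so that $C_B=0$, and put $E_F=\mu-m+U$. Take $E_F/m\to0$ with $\lambda_A$, $U/E_F$ and $\delta/E_F$ fixed. Table~\ref{tab} shows that $|\phi_A|^2\to2$, while all other $|\phi_i|^2$ are $O(E_F/m)$, uniformly in the shell.

The bound $f\le\sqrt x$ now gives $\Omega_j\ge-O(E_F/m)N\delta^2$ for $j\ne A$. In units of $N\delta^2$, $\Omega_A$ converges to a functional of $D_A/\delta$ to which \S\ref{sec:lock} applies. Its only minimum is a locked state with $d>0$. By Eq.~\eqref{split}, any absolute minimum of $\Omega_\Delta$ therefore has $x_3\ge{\rm const}\times\delta^2$. Each bracket in Eq.~\eqref{tangent} is then at least $[1-O(E_F/m)]\,\|D_j\|^2/G$. Hence \emph{for any fixed $\lambda_A$, the locked state is the absolute minimum for completely polarized quarks with sufficiently small $E_F/m$}.

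\subsection{Self-consistent solutions}\label{sec:sc}

It remains to minimize $\Omega_N(U)+\min_D\Omega_\Delta$ over $U$.\footnote{This variation includes the dependence of the form factors and of the shell on $U$. The corresponding terms vanish without pairing and are absent from the equation for $U$ in Ref.~\cite{TMN}. The preceding results hold at each $U$ and do not depend on this choice.} Let $U_0>0$ be a local minimum of $\Omega_N$ with $\Omega_N''(U_0)>0$.

The pair amplitude of each fermion mode is bounded, and the shell has volume $O(\delta)$, uniformly in $U$. Thus $\|K_i\|=O(\delta)$ and
\[
-O(G\delta^2)\le\min_D\Omega_\Delta\le0 .
\]
For small $G\delta^2$ the total potential therefore has a local minimum $U_*$ close to $U_0$. It is the global one if $U_0$ is the unique global minimum of $\Omega_N$. At $T=0$ the gap at $U_*$ is nonzero by Eq.~\eqref{gap}, so FM and CSC coexist.

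The results of \S\ref{sec:global} identify the coexistent phase. We first keep the OGE relation $G=3G_A$ and take $\delta$ small. Just above the threshold \eqref{stoner}, $U_0$ is small and Eq.~\eqref{crit} holds for every mass. The temperatures $T_j$ are $O(\delta)$, so the thermal change of $\Omega_N$ is $O(\delta^2)$ and the argument above still applies. By (i), this ferromagnet enters the locked phase on cooling.

The same relation $G=3G_A$ is allowed in (iii). For completely polarized heavy quarks, $\Omega_N'=0$ and Eq.~\eqref{curv} give, to leading order,
\[
U_0=\frac{G_Ak_-^3}{\pi^2},\qquad G_A\Omega_N''=1-\frac{3U_0}{2E_F},\qquad\lambda_A=\frac{3U_0}{2E_F}.
\]
For $\frac12<U_0/E_F<\frac23$ the minority sea is empty and $\Omega_N''>0$. For small $\delta/E_F$ and $E_F/m$, these ferromagnets are locked at $T=0$, with a pairing strength $\frac34<\lambda_A<1$ that is not small.

Finally we treat $G$ as a small parameter independent of $G_A$, and find how pairing acts back on $U$. Assume Eq.~\eqref{crit} at $U_0$. By (ii), the total potential near $U_0$ is exactly $\Omega_N-W$. We differentiate Eq.~\eqref{omA} at fixed $d$, in the variable $p_z/k_s$. The region $|\xi|<d$ contributes $O(d^2)$. Outside it $f(x)=x/2|\xi|+O(x^2/|\xi|^3)$, with the corresponding expansion of $f'$. This gives
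\[
W'=6d^2\,\partial_U\Lambda_A\,\ln(\delta/d)+O(d^2).
\]
The sign follows from $\Lambda_A=\frac12\int_{-b}^a(a-y)^2dk$, in the units of Eq.~\eqref{closed}:
\[
\partial_U\Lambda_A=\frac{2b}{k_-}-2k_-+\int_a^bk(y)\,dy\ \ge\ m^2\Big[\frac1{b^2}+\frac1b-\ln\frac ba\Big].
\]
We used $b/k_-\ge1+m^2/2b^2$, $k_-\le b-m^2/2b$ and $k(y)\ge y-m^2/y$. The bracket decreases with $U$, and at $U=\frac12$ it is $\frac{10}9-\ln3>0$. For $U_0\le\mu/2$ we thus obtain
\begin{equation}
U_*-U_0=\frac{6d^2\,\partial_U\Lambda_A}{\lambda_A\,\Omega_N''(U_0)}\,[1+O(G)]>0 .
\end{equation}
\emph{Weak pairing in the locked phase strengthens the ferromagnetism.}

\section{Summary and concluding remarks}

We have treated the coexistence of FM and CSC with a general uniform $\bar3$ gap. For weak pairing there are two phases, separated by the condition $\Lambda_A=\Lambda_P$ with the closed forms \eqref{closed}. Near the magnetic threshold, and in the region \eqref{box}, the minimum is the color-isospin locked state with the spectrum \eqref{spec}. The same state is the minimum at finite coupling in the cases (i) and (iii). In the region \eqref{box} the polar state is unstable at every coupling.

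Two properties of the locked state follow from symmetry. It is invariant under joint $SO(3)$ rotations of color and isospin. The color octet decomposes under this group as $3\oplus5$, with no singlet, so the state is color neutral without color chemical potentials. Also, $\det Z\neq0$ is a color singlet of electric charge $\frac43+\frac13-\frac23=1$. No mixture of the photon and the gluons remains unbroken. As in color-spin locking \cite{SWR}, this implies an electromagnetic Meissner effect, which would have to be included in an application to magnetars.

The results have definite limits. We have not identified the ground state of light quarks at $T=0$ and strong coupling; there we have only excluded the polar state and exhibited a lower one. For light quarks the differences between the leading $\Lambda_j$ are small, so the ranges of $T$ in (i) and of $G$ in (ii) are narrow. The limit (ii) is not uniform as $U\to0$, and we expect ordinary $0^+$ pairing to return once the gap exceeds the exchange splitting. Pairs with nonzero momentum \cite{ABR}, sextet gaps, nonsinglet Fock fields and electric neutrality lie outside the model. So does the Dirac sea, which works against the polarization \cite{TNN}.

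We close with related work. Flavor-symmetric spin-one diquarks are well known in unpolarized matter \cite{CSL,ABCC}. Locking and its $2:1$ gap ratio go back to the color-flavor and color-spin locked phases \cite{ARW,CSL}. Brauner found the absolute minimum of the quartic Ginzburg--Landau functional for a $3\times3$ spin-one order parameter \cite{Brauner}, and Eq.~\eqref{purity} is equivalent to one of his inequalities. The determinant bound \eqref{det} extends the comparison to all orders in the gap for the present channel. For spin-zero pairs, locking with two flavors requires the color sextet \cite{Berges}; here the aligned spins allow it in the attractive $\bar3$ channel. The $1^+$ condensate of Refs.~\cite{BHO,Yamamoto} is a different one, an isoscalar pairing of the leftover third color. The angular factor $1-c$ and its double node also occur in the single-flavor A phase, whose topology is discussed in Ref.~\cite{SY}. The preference of a polarized liquid for one spin projection of the pair is familiar from the $A_1$ phase of $^3$He \cite{AM}.

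\begin{thebibliography}{99}
\bibitem{rev} M. G. Alford, A. Schmitt, K. Rajagopal and T. Sch\"afer, Rev. Mod. Phys. {\bf 80} (2008), 1455.
\bibitem{Tatsu} T. Tatsumi, Phys. Lett. B {\bf 489} (2000), 280.
\bibitem{TMN} T. Tatsumi, T. Maruyama and E. Nakano, hep-ph/0312347.
\bibitem{NMT} E. Nakano, T. Maruyama and T. Tatsumi, Phys. Rev. D {\bf 68} (2003), 105001; hep-ph/0304223.
\bibitem{TNN} T. Tatsumi, E. Nakano and K. Nawa, hep-ph/0506002.
\bibitem{Tsue} Y. Tsue, J. da Provid\^encia, C. Provid\^encia, M. Yamamura and H. Bohr, arXiv:1211.6214; arXiv:1409.6383. H. Matsuoka et al., arXiv:1611.02394.
\bibitem{Miller} C. Miller, R. Casana, M. M. Ferreira and G. Krein, arXiv:2610.04160.
\bibitem{CSL} T. Sch\"afer, Phys. Rev. D {\bf 62} (2000), 094007. A. Schmitt, Phys. Rev. D {\bf 71} (2005), 054016.
\bibitem{SWR} A. Schmitt, Q. Wang and D. H. Rischke, Phys. Rev. Lett. {\bf 91} (2003), 242301.
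\bibitem{ABR} M. G. Alford, J. A. Bowers and K. Rajagopal, Phys. Rev. D {\bf 63} (2001), 074016.
\bibitem{ABCC} M. G. Alford, J. A. Bowers, J. M. Cheyne and G. A. Cowan, Phys. Rev. D {\bf 67} (2003), 054018.
\bibitem{ARW} M. G. Alford, K. Rajagopal and F. Wilczek, Nucl. Phys. B {\bf 537} (1999), 443.
\bibitem{Brauner} T. Brauner, Phys. Rev. D {\bf 78} (2008), 125027.
\bibitem{Berges} J. Berges, hep-ph/0012013.
\bibitem{BHO} M. Buballa, J. Ho\v sek and M. Oertel, Phys. Rev. Lett. {\bf 90} (2003), 182002.
\bibitem{Yamamoto} N. Yamamoto, arXiv:2609.24472.
\bibitem{SY} N. Sogabe and Y. Yin, arXiv:2411.08005.
\bibitem{AM} V. Ambegaokar and N. D. Mermin, Phys. Rev. Lett. {\bf 30} (1973), 81.
\end{thebibliography}

\end{document}
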